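\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bbm}{\bm{m}}
\newcommand{\flux}{\mathbf{f}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\hp}{\widehat{p}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of the minimum principle on the entropy\\
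for the compressible Euler equations,\\
with the sharp condition on the equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits a theorem of Clayton and Tovar, which states that an explicit
wave speed estimate enforces the discrete minimum principle on the specific entropy
whenever the fundamental derivative satisfies $\essinf G>1$. We show that the
statement is false in that generality: it holds for such an equation of state if
and only if $G\le\frac32$. We prove it for $0\le G\le\frac32$ from one Taylor
inequality and one algebraic identity, without solving a Riemann problem exactly.
After one parameter is inserted in the estimate, the same proof gives the full
conclusion for every equation of state with $G\ge0$.
\end{abstract}

\section{Introduction}\label{sec:introduction}
In simulations of liquids and solids with the compressible Euler equations, the
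pressure and the internal energy may legitimately be negative. The constraint that
remains meaningful is a lower bound on the specific entropy. For schemes of
Lax--Friedrichs type, enforcing this bound comes down to choosing a large enough
wave speed for each pair of neighboring states.

The minimum principle on the entropy goes back to Tadmor~\cite{tadmor}. Guermond and
Popov~\cite{gp-idp} obtain its discrete form from any upper bound on the speeds in
the exact Riemann solution. Such bounds are given in~\cite{gp-fast} for the covolume
law and by Favrie and Maier~\cite{fm} for composite equations of state. A speed that
preserves an invariant domain need not bound the exact Riemann fan, however; this
is exploited in~\cite{cgp,greedy}. A separate line of work replaces the exact fan by
four constant states. It includes the HLLC solver~\cite{hllc}, the simple solvers of
Gallice~\cite{gallice}, and the Suliciu relaxation solver, for which
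Bouchut~\cite[Sec.~2.4]{bouchut} derives explicit speeds under hypotheses that
include positivity and boundedness of the fundamental derivative $G$. Berthon,
Dubroca and Sangam~\cite{bds} analyze solvers of this kind through a minimum
principle on the entropy of the intermediate states.

Our subject is the main theorem of Clayton and Tovar~\cite[Thm.~5.6]{ct}. They
compute a wave speed from the densities, velocities, pressures and bulk moduli of
two states. Their theorem asserts that this speed enforces the minimum principle if
the isentropes are convex and $\essinf G>1$. Their argument, the only one we know
for this speed, solves an extended Riemann problem with five unknowns and a
stiffened gas law of exponent $1+\epsilon$. It compares the expansion and shock
curves with the true isentropes, applies Jensen's inequality to $\rho s$, and lets
$\epsilon\to0^+$.

That theorem cannot be proved as stated, since it has a counterexample
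(\S\ref{sec:counterexample}). We prove the following instead. The speed of~\cite{ct}
is the member $\kappa=1$ of a family of explicit speeds $\hlambda^{\kappa}$,
$\kappa\ge1$.
\begin{enumerate}
\item[(i)] If $0\le G\le\frac32$, the theorem holds with the original speed
$\hlambda^1$. This covers \emph{every} equation of state in the class of~\cite{ct}
for which the original statement is true.
\item[(ii)] If only $G\ge0$, and hence on the whole class of~\cite{ct}, the same
conclusion holds with $\hlambda^\kappa$, where $\kappa$ is given by a local upper
bound on $G$. Some additional information of this kind is unavoidable.
\end{enumerate}
A single proof gives both results. We write the auxiliary state as a convex
combination of four states, and we check the two intermediate ones by comparing
second derivatives. The four states are the classical ones
of~\cite{hllc,gallice,bouchut}, and the explicit pressure bounds are those
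of~\cite{ct}. What we add is the observation that the speed of~\cite{ct} bounds a
four-state fan, the inequality that makes this fan admissible, and the sharpness of
the resulting condition. The extended system, its wave curves, the limit in
$\epsilon$ and the joint convexity of $e(\tau,s)$ are not needed. Vacuum and
tangential velocities require no separate treatment.

Sections~\ref{sec:model} and~\ref{sec:scheme} describe the model and the scheme.
Section~\ref{sec:riemann} contains the whole proof; its main results are
Lemma~\ref{lem:average} and Theorem~\ref{thm:main}. Section~\ref{sec:necessity}
gives the counterexample and proves sharpness. Section~\ref{sec:eos} computes
$\kappa$ for some common equations of state, and Section~\ref{sec:conclusion}
concludes.

\section{The model}\label{sec:model}
We first fix the notation and the thermodynamic hypotheses.

\subsection{The compressible Euler equations}
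The system is $\partial_t\bu+\nabla\cdot\flux(\bu)=\bm{0}$ for the state
$\bu=(\rho,\bbm,E)\T\in\mathbb{R}^{d+2}$. The specific volume, velocity and specific
internal energy are $\tau:=1/\rho$, $\bv:=\tau\bbm$ and
$\mathsf{e}(\bu):=\tau E-\frac12|\bv|^2$. For a unit vector $\bn$, with
$v:=\bv\cdot\bn$ and pressure $p$, we have
\begin{equation}\label{eq:flux}
\tau\bu=\big(1,\ \bv,\ \mathsf{e}(\bu)+\tfrac12|\bv|^2\big)\T,
\qquad
\flux(\bu)\bn=v\bu+p\,(0,\bn,v)\T .
\end{equation}

\subsection{The equation of state and thermodynamics}
The equation of state is a function $e(\tau,s)$, defined for $\tau>0$ and
$s\ge s_0$. It is strictly increasing in the specific entropy $s$, since the
temperature is positive. The pressure, isentropic bulk modulus, sound speed and
fundamental derivative are
\[
p:=-\partial_\tau e,\qquad K:=\tau\,\partial_\tau^2e,\qquad c:=\sqrt{\tau K},
\qquad G:=-\frac{\tau}{2}\,\frac{\partial_\tau^3e}{\partial_\tau^2e}.
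\]

\begin{assumption}[Thermodynamic assumptions]\label{ass:thermo}
For every $s\ge s_0$:
(i) $K(\cdot,s)$ is positive and locally Lipschitz;
(ii) $G(\cdot,s)\ge0$ almost everywhere.
\end{assumption}

Condition (i) is also required in~\cite[\S2.2 and proof of Lem.~5.3]{ct}. It makes
$G(\cdot,s)$ locally bounded. Condition (ii) is weaker than the hypothesis
$\essinf G>1$ made there.

\subsection{Admissible sets}
For $s\ge s_0$ we set
\[
\calA_s:=\{\bu\in\mathbb{R}^{d+2}:\ \rho>0,\ \mathsf{e}(\bu)\ge e(\tau,s)\}.
\]
As in~\cite{ct}, each $\bu\in\calA_{s_0}$ is understood to have an entropy
$\mathsf{s}(\bu)$, defined by $e(\tau,\mathsf{s}(\bu))=\mathsf{e}(\bu)$. Thus
$\bu\in\calA_s$ means $\mathsf{s}(\bu)\ge s$, and $\calA_s$ shrinks as $s$ grows.

\begin{proposition}[Convexity]\label{prop:convex}
Under Assumption~\ref{ass:thermo}, each set $\calA_s$ is convex.
\end{proposition}
\begin{proof}
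The set is the epigraph $E\ge|\bbm|^2/(2\rho)+\rho\,e(1/\rho,s)$ over $\rho>0$. The
first term is convex in $(\rho,\bbm)$. The second derivative of the second term is
$\tau^2K>0$.
\end{proof}

\section{Approximation technique}\label{sec:scheme}
The auxiliary state of $\bu_L,\bu_R$ in the direction $\bn$, with speed
$\lambda>0$, is
\begin{equation}\label{eq:bar}
\overline{\bu}(\lambda):=\frac12(\bu_L+\bu_R)
-\frac1{2\lambda}\big(\flux(\bu_R)\bn-\flux(\bu_L)\bn\big).
\end{equation}
Let $\{\sfU_i^n\}_{i\in\calV}$ be the discrete states at time $t^n$, and let
$\calI(i)\ni i$ be the finite stencil of $i$. We write
$\overline{\sfU}^n_{ij}(\lambda)$ for~\eqref{eq:bar} with
$(\bu_L,\bu_R,\bn)=(\sfU^n_i,\sfU^n_j,\bn_{ij})$, where $\bn_{ij}$ is a unit vector.
Following~\cite[\S4]{ct}, we consider every update of the form
\begin{equation}\label{eq:scheme}
\sfU_i^{n+1}=\sum_{k\in\calI(i)}\omega_{ik}^n\sfU_k^n
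+\sum_{j\in\calI(i)\setminus\{i\}}\mu_{ij}^n\,\overline{\sfU}^n_{ij}(\lambda_{ij}),
\end{equation}
with nonnegative weights that sum to one. The \emph{minimum principle} is the
property
\begin{equation}\label{eq:principle}
\sfU_i^{n+1}\in\calA_{s^i_{\min}}\quad\text{for all }i\in\calV,
\qquad s^i_{\min}:=\min_{j\in\calI(i)}\mathsf{s}(\sfU_j^n).
\end{equation}

\section{The approximate Riemann problem}\label{sec:riemann}
Throughout this section Assumption~\ref{ass:thermo} holds, and we fix
$\bu_L,\bu_R\in\calA_{s_0}$ and a unit vector $\bn$. A subscript $Z\in\{L,R\}$
denotes evaluation at $\bu_Z$, and $x_+:=\max(x,0)$.

\subsection{Set up}
\begin{definition}[Stiffness bound]\label{def:kappa}
A number $\kappa\ge1$ is a \emph{stiffness bound} for $(\bu_L,\bu_R)$ if
\begin{equation}\label{eq:kappa}
G(\tau,s_Z)\le\tfrac32\kappa\quad\text{for a.e. }
\tau\in\big((1-\tfrac1\kappa)\tau_Z,\ \tau_Z\big),\quad Z\in\{L,R\}.
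\end{equation}
\end{definition}
If $G\le\frac32$, then $\kappa=1$ is a stiffness bound. In all cases a finite one
is given by
\begin{equation}\label{eq:kappa-local}
\kappa=\max\Big(2,\ \tfrac23\max_{Z}\ \esssup_{\tau_Z/2<\tau<\tau_Z}G(\tau,s_Z)\Big).
\end{equation}

For any $\kappa\ge1$ and $p\in\mathbb{R}$ we define
\begin{gather}
a_Z(p):=\sqrt{\rho_Z\big(K_Z+\kappa(p-p_Z)_+\big)},\label{eq:a}\\
\lambda_L(p):=v_L-\tau_La_L(p),\qquad \lambda_R(p):=v_R+\tau_Ra_R(p),\label{eq:speeds}\\
\psi(p):=\frac{p-p_L}{a_L(p)}+\frac{p-p_R}{a_R(p)}+v_R-v_L.\label{eq:psi}
\end{gather}
In terms of $x_Z:=1+\kappa(p-p_Z)/K_Z$,
\begin{equation}\label{eq:x}
\frac{p-p_Z}{a_Z(p)}=\frac{c_Z}{\kappa}\,\frac{x_Z-1}{\sqrt{\max(x_Z,1)}}.
\end{equation}
Hence $\psi$ is continuous and increases strictly from $-\infty$ to $+\infty$. We
denote its root by $p^*$.

\subsection{Invariant domain properties}
The bounds on $G$ are used only in the following inequality.

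\begin{lemma}[Upper bound on the isentrope]\label{lem:isentrope}
If $\kappa$ is a stiffness bound, then for all $\delta<\tau_Z/\kappa$,
\begin{equation}\label{eq:isentrope}
e(\tau_Z-\delta,s_Z)\le e_Z+p_Z\delta+\frac{K_Z\,\delta^2}{2(\tau_Z-\kappa\delta_+)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $h:=\partial_\tau^2e(\cdot,s_Z)$, so that $h(\tau_Z)=K_Z/\tau_Z$ and
$(\log h)'=-2G/\tau$ a.e. The two sides of~\eqref{eq:isentrope} have the same value
and slope at $\delta=0$. It is therefore enough to compare their second
derivatives, that is, to show
\begin{equation}\label{eq:second}
h(\tau_Z-\delta)\le h(\tau_Z)\,(1-\kappa\delta_+/\tau_Z)^{-3}.
\end{equation}
For $\delta\le0$ this holds because $G\ge0$ makes $h$ nonincreasing. For
$\delta>0$, integrating $(\log h)'$ and using~\eqref{eq:kappa} gives
$h(\tau_Z-\delta)\le h(\tau_Z)(1-\delta/\tau_Z)^{-3\kappa}$. We conclude with
Bernoulli's inequality $(1-\delta/\tau_Z)^\kappa\ge1-\kappa\delta/\tau_Z>0$.
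\end{proof}

\begin{lemma}[Minimum entropy principle for the auxiliary state]\label{lem:average}
Let $\kappa$ be a stiffness bound and let
$\lambda\ge\max(-\lambda_L(p^*),\lambda_R(p^*))$. Then $\lambda>0$ and
$\overline{\bu}(\lambda)\in\calA_{\min(s_L,s_R)}$.
\end{lemma}
\begin{proof}
We evaluate $a_Z$ and $\lambda_Z$ at $p^*$ and set $\delta_Z:=(p^*-p_Z)/a_Z^2$.
By~\eqref{eq:a},
\begin{equation}\label{eq:key}
a_Z^2\,\big(\tau_Z-\kappa(\delta_Z)_+\big)=K_Z>0,
\end{equation}
so $\delta_Z<\tau_Z/\kappa\le\tau_Z$. With $\sigma_L:=-1$ and $\sigma_R:=1$, define
a state $\bu_Z^*$ by
\[
\tau_Z^*:=\tau_Z-\delta_Z>0,\qquad
\bv_Z^*:=\bv_Z+\sigma_Za_Z\delta_Z\bn,\qquad
e_Z^*:=e_Z+p_Z\delta_Z+\tfrac12a_Z^2\delta_Z^2 .
\]
By~\eqref{eq:key}, $e_Z^*$ is the right side of~\eqref{eq:isentrope} at
$\delta=\delta_Z$. Lemma~\ref{lem:isentrope} thus gives $\bu_Z^*\in\calA_{s_Z}$.

The equation $\psi(p^*)=0$ reads $a_L\delta_L+a_R\delta_R=v_L-v_R$, so $\bu_L^*$ and
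$\bu_R^*$ have the same normal velocity $v^*$. From $\bu_Z$ to $\bu_Z^*$, the
specific total energy changes by $p_Z\delta_Z+\sigma_Za_Z\delta_Zv^*$. Since
$a_Z\delta_Z=\sigma_Z(v^*-v_Z)$ and $a_Z^2\delta_Z=p^*-p_Z$, we obtain
\[
a_Z(\tau_Z^*\bu_Z^*-\tau_Z\bu_Z)
=\sigma_Z\big(p^*(0,\bn,v^*)\T-p_Z(0,\bn,v_Z)\T\big).
\]
The terms in $p^*$ cancel when these two identities are added. Substituting the sum
into~\eqref{eq:bar}, with the flux written as in~\eqref{eq:flux}, gives
\begin{equation}\label{eq:four}
2\lambda\,\overline{\bu}(\lambda)
=(\lambda+\lambda_L)\,\bu_L+a_L\tau_L^*\,\bu_L^*
+a_R\tau_R^*\,\bu_R^*+(\lambda-\lambda_R)\,\bu_R .
\end{equation}
The outer coefficients are nonnegative and the inner ones are positive. Their sum is
$2\lambda+v_L-v_R-a_L\delta_L-a_R\delta_R=2\lambda$. Hence $\lambda>0$, and
$\overline{\bu}(\lambda)$ is a convex combination of four states of the convex set
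$\calA_{\min(s_L,s_R)}$.
\end{proof}

\subsection{Explicit wave speed estimate}\label{sec:estimate}
It remains to check that the closed formulas of~\cite[\S5.5]{ct} produce a speed to
which Lemma~\ref{lem:average} applies. We state them with $\kappa$ inserted.

Let $p_{\infty,Z}:=K_Z/\kappa-p_Z$, so that $x_Z=\kappa(p+p_{\infty,Z})/K_Z$. The
subscripts $\min$ and $\max$ denote extrema over $Z$. Let $\varphi$ be the function
obtained from $\psi$ by replacing the term~\eqref{eq:x} with
$(c_Z/\kappa)\log x_Z$ whenever $p<p_Z$; the logarithm is read as $-\infty$ if
$x_Z\le0$. Set
\begin{align*}
\varphi_{RR}(p)&:=\sum_Z\frac{c_Z}{\kappa}\log\frac{\kappa(p+p_{\infty,\min})}{K_Z}+v_R-v_L,
&&p>-p_{\infty,\min},\\
\varphi_{SS}(p)&:=\sum_Z\frac{p-p_Z}{\sqrt{\kappa\rho_Z(p+p_{\infty,\max})}}+v_R-v_L,
&&p>-p_{\infty,\max}.
\end{align*}
Both functions increase strictly from $-\infty$ to $+\infty$, the second because
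$p_Z+p_{\infty,\max}>0$. Their roots $p_{RR}$ and $p_{SS}$ are explicit: the first
equation is linear in $\log(p+p_{\infty,\min})$, and the second is quadratic in
$\sqrt{p+p_{\infty,\max}}$. The estimate is
\begin{equation}\label{eq:estimate}
\begin{gathered}
\hlambda^\kappa:=\max\big(|\lambda_L(\hp)|,|\lambda_R(\hp)|\big),\\
\hp:=\begin{cases}
-p_{\infty,\min}&\text{if }\varphi(p_{\min})\ge0,\\
\min(p_{\max},p_{RR})&\text{if }\varphi(p_{\min})<0\le\varphi(p_{\max}),\\
\min(p_{RR},p_{SS})&\text{if }\varphi(p_{\max})<0.
\end{cases}
\end{gathered}
\end{equation}

\begin{remark}[The original estimate]\label{rem:misprint}
The speed of~\cite{ct} is $\hlambda^1$. The algorithm there prints its first test as
$\varphi(p_{\min})\le0$ but labels it as the case of two expansions, which is
$\varphi(p_{\min})\ge0$. We regard this as a misprint. The counterexample of
\S\ref{sec:counterexample} applies to both readings.
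\end{remark}

\begin{lemma}[Upper bound on the wave speed]\label{lem:estimate}
For every $\kappa\ge1$ we have $p^*\le p_{RR}$ and
$\hlambda^\kappa\ge\max(-\lambda_L(p^*),\lambda_R(p^*))$.
\end{lemma}
\begin{proof}
For $x>0$ we have $\log x\le(x-1)/\sqrt{\max(x,1)}$. This is the tangent inequality
when $x\le1$, and it is $t\le\sinh t$ when $x=\exp(2t)\ge1$. By~\eqref{eq:x},
$\varphi\le\psi$ and $\varphi_{RR}\le\psi$. In particular, $p^*\le p_{RR}$.

For the second claim it suffices to show $a_Z(\hp)\ge a_Z(p^*)$. In the first case
of~\eqref{eq:estimate}, $p^*\le p_{\min}$, so $a_Z(p^*)$ is the least value of
$a_Z$. In the second case, $p^*\le p_{\max}$. In the third case,
$\psi(p_{\max})=\varphi(p_{\max})<0$ gives $p^*>p_{\max}$; then
$\varphi_{SS}(p^*)\le\psi(p^*)=0$, so $p^*\le p_{SS}$. In the last two cases we
therefore have $p^*\le\hp$, and $a_Z$ is nondecreasing.
\end{proof}

\begin{theorem}[Minimum entropy principle]\label{thm:main}
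Let Assumption~\ref{ass:thermo} hold and let $\sfU_i^n\in\calA_{s_0}$ for all
$i\in\calV$. For each $i$ and each $j\in\calI(i)\setminus\{i\}$, let $\kappa_{ij}$
be a stiffness bound for $(\sfU_i^n,\sfU_j^n)$, for
instance~\eqref{eq:kappa-local}. Let $\lambda_{ij}$ be at least the speed
$\hlambda^{\kappa_{ij}}$ of that pair in the direction $\bn_{ij}$. Then the
update~\eqref{eq:scheme} satisfies the minimum principle~\eqref{eq:principle}.

In particular, if $G(\cdot,s)\le\frac32$ a.e.\ for every $s\ge s_0$,
then~\eqref{eq:principle} holds with the speeds $\hlambda^1$ of~\cite{ct}.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:average} and~\ref{lem:estimate}, every state on the right side
of~\eqref{eq:scheme} lies in $\calA_{s^i_{\min}}$. This set is convex by
Proposition~\ref{prop:convex}.
\end{proof}

\section{Necessity of the upper bound}\label{sec:necessity}
We now show that the parameter $\kappa$ cannot be removed from
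Theorem~\ref{thm:main}.

\subsection{A counterexample}\label{sec:counterexample}
Take $e(\tau,s)=s^4\tau^{-2}$ for $s>0$. This function is strictly convex and obeys
the third law of thermodynamics. It gives $p=2\rho e$, $K=3p$ and $G\equiv2$, so all
the hypotheses of~\cite{ct} hold. In one dimension, consider the data
\[
(\rho,v,p)_L=(3,3,4),\qquad(\rho,v,p)_R=(3,-3,4),
\]
for which $K_Z=12$, $c_Z=2$ and $E_Z=\frac{31}2$. With $\kappa=1$ we find
$\varphi(4)=-6$, $p_{SS}=40$ and $p_{RR}=12\exp(\frac32)-8>40$. Thus $\hp=40$ and
$\hlambda^1=|3-4|=1$. The test as printed in~\cite{ct} gives $\hp=-8$ and the same
speed, $|3-2|=1$. The auxiliary state is
\[
\overline{\bu}(1)=\big(3,0,\tfrac{31}2\big)\T+\big(9,0,\tfrac{117}2\big)\T=(12,0,74)\T,
\]
and its pressure is $148$. Since $s^4=p/(2\rho^3)$,
\[
\Big(\frac{\mathsf{s}(\overline{\bu}(1))}{s_Z}\Big)^4
=\frac{148/12^3}{4/3^3}=\frac{37}{64}<1 .
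\]
So the update~\eqref{eq:scheme} with $\mu^n_{ij}=1$ violates~\eqref{eq:principle},
contrary to~\cite[Thm.~5.6]{ct}.

\begin{remark}[Location of the error]
The proof of the shock wave lemma~\cite[Lem.~5.4]{ct} requires
\[
3-2G\,\Big(1-\frac{\gamma-1}{\gamma+1}\,\frac{\tau_Z}{\tau}\Big)\ge0
\qquad\text{for }\frac{\gamma-1}{\gamma+1}\tau_Z<\tau\le\tau_Z .
\]
This is an upper bound on $G$, and it becomes $G\le\frac32$ as $\gamma\to1$. The
last step of that proof omits the term $-2G$ and arrives at the lower bound
$G>-\frac32$ instead.
\end{remark}

\subsection{The sharp condition}
\begin{proposition}[Sharpness]\label{prop:sharp}
Let Assumption~\ref{ass:thermo} hold and fix $\kappa\ge1$. The
update~\eqref{eq:scheme} with the speeds $\hlambda^\kappa$
satisfies~\eqref{eq:principle} for all data in $\calA_{s_0}$ and all weights if and
only if $G(\cdot,s)\le\frac32\kappa$ a.e.\ for every $s\ge s_0$.
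\end{proposition}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. Conversely, suppose that
$G(\tau,s)>\frac32\kappa$ at a point $\tau$ where $K(\cdot,s)$ is differentiable.
Give both $\bu_L$ and $\bu_R$ the thermodynamic state $(\tau,s)$. After division by
$h(\tau)$, the two sides of~\eqref{eq:second} are $1+2G\delta/\tau+o(\delta)$ and
$1+3\kappa\delta/\tau+o(\delta)$ as $\delta\to0^+$. Hence~\eqref{eq:second} is
strictly reversed for all small $\delta>0$. Integrating twice, we may fix
$\delta\in(0,\tau/\kappa)$ for which~\eqref{eq:isentrope} fails.

Set $a:=\sqrt{K_Z/(\tau-\kappa\delta)}$ and $\bv_L=-\bv_R:=a\delta\bn$. Then
$a_Z(p_Z+a^2\delta)=a$ and $\psi(p_Z+a^2\delta)=0$. Thus $p^*=p_Z+a^2\delta$ and
$\delta_Z=\delta$. Since $\varphi(p_{\max})=-2a\delta<0$, the third case
of~\eqref{eq:estimate} applies. Here $\varphi_{SS}=\psi$ on $[p_Z,\infty)$, so
$p_{SS}=p^*\le p_{RR}$ and $\hp=p^*$. Therefore
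\[
\hlambda^\kappa=-\lambda_L(p^*)=\lambda_R(p^*)=a(\tau-\delta).
\]
The identity~\eqref{eq:four} is algebraic and does not rely on~\eqref{eq:kappa}. Its
outer coefficients vanish, and $\bu_L^*=\bu_R^*$. Hence
$\overline{\bu}(\hlambda^\kappa)=\bu_L^*$. This state is not in $\calA_s$,
because~\eqref{eq:isentrope} fails at $\delta$. Taking $\mu^n_{ij}=1$ completes the
proof.
\end{proof}

For $\kappa=1$, this identifies the equations of state for
which~\cite[Thm.~5.6]{ct} is true. For the full class, neither a different formula
in the same data nor a smaller fixed CFL number can repair the statement.

\begin{proposition}[Pointwise data do not suffice]\label{prop:impossible}
Let $d=1$, $\bn=1$, $\bu_L=(1,1,\frac12)\T$ and $\bu_R=(1,-1,\frac12)\T$. For every
$\lambda>0$ and $\mu\in(0,1]$, there is a stiffened gas law with constant $G>1$ such
that $p_Z=0$, $K_Z=1$ and $s_Z=1$ for both states, and
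\[
(1-\mu)\bu_L+\mu\,\overline{\bu}(\lambda)\notin\calA_1 .
\]
\end{proposition}
\begin{proof}
For $\gamma>1$ let
\[
e_\gamma(\tau,s):=\frac{\exp(s-1)\,\tau^{1-\gamma}}{\gamma(\gamma-1)}
+\frac{\tau}{\gamma}-\frac1{\gamma-1}.
\]
Then $G=\frac{\gamma+1}2$, and $(e,p,K)=(0,0,1)$ at $(\tau,s)=(1,1)$. The state
$(1-\mu)\bu_L+\mu\overline{\bu}(\lambda)$ is therefore independent of $\gamma$, and
its density is $1+\mu/\lambda>1$. For fixed $\tau<1$ we have
$e_\gamma(\tau,1)\to\infty$ as $\gamma\to\infty$. So the state lies outside
$\calA_1$ when $\gamma$ is large.
\end{proof}

With $\mu=\lambda\Delta t/\Delta x$, this state is the first step of the local
Lax--Friedrichs scheme at the node to the left of the jump. The failure is thus not
an artifact of the freedom in the weights of~\eqref{eq:scheme}.

\section{Equations of state}\label{sec:eos}
We determine $\kappa$ for the equations of state that appear in~\cite{ct}.

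\subsection{Ideal and stiffened gases}
Here $G=\frac{\gamma+1}2$, so the least valid constant is
$\kappa=\max(1,\frac{\gamma+1}3)$. The original speed is valid for all data exactly
when $\gamma\le2$.

\subsection{The simple MACAW equation of state}
Along each isentrope of this law (see~\cite[\S6.1]{ct}),
$\partial_\tau^2e=\alpha\tau^{-B-2}+\beta\tau^{-\Gamma_0-2}$ with constants
$\alpha>0$ and $\beta\ge0$. Thus $2G$ is a weighted mean of $B+2$ and $\Gamma_0+2$.
For the values $B=3.9$ and $\Gamma_0=0.5$ used in~\cite{ct}, we get $G\le2.95$, and
$G\to2.95$ as $\tau\to0$. The least valid constant is $\kappa=\frac{59}{30}$. So the
original speed fails for some data with this material, although it may suffice in a
particular computation.

\subsection{The reactant Davis equation of state}
On the reference isentrope of this law (see~\cite[\S6.2]{ct}), $G=2B\tau/\tau_0$ for
$\tau>\tau_0$. Since $G$ is unbounded, no constant $\kappa$ serves all such states,
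and one uses a local value such as~\eqref{eq:kappa-local}.

\section{Conclusion}\label{sec:conclusion}
The discrete minimum principle on the entropy follows from the
inequality~\eqref{eq:isentrope} and the identity~\eqref{eq:four}. Among equations of
state with $G\ge0$, the wave speed of Clayton and Tovar enforces it exactly when
$G\le\frac32$. For all the others, the same formulas with a stiffness bound $\kappa$
restore the conclusion, and the constant $\frac32$ in the definition of $\kappa$
cannot be increased.

\end{document}
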